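# The Cartan formula for polyhedral products, one pair at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Bendersky, Cohen and Gitler showed that, over a field, the cohomology of a polyhedral product of arbitrary CW pairs is given by the same Cartan formula as for wedge decomposable pairs. We prove this from one Mayer–Vietoris sequence, by changing one pair at a time. The same decomposition gives their geometric Cartan formula. A separate final section gives a short derivation of the cup product.

## 1. Statements and earlier work

Let $K$ be a simplicial complex on $[m]$, with $\varnothing\in K$ and ghost vertices allowed. Let $P_i=(X_i,A_i)$, for $1\le i\le m$, be pointed CW pairs. The *polyhedral product* is

$$Z(K;P)=\{x\in X_1\times\dots\times X_m:\ \{i:x_i\notin A_i\}\in K\}.$$

The *polyhedral smash product* $\widehat Z(K;P)$ is its image in $X_1\wedge\dots\wedge X_m$. Products carry the CW topology.

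Write $K_I$ for the full subcomplex on $I$. Sums and wedges over $(\sigma,\omega)$ range over $\sigma\in K$ and $\omega\subseteq[m]\setminus\sigma$. For such a pair put

$$K_{\sigma,\omega}=\{\tau\subseteq\omega:\ \sigma\cup\tau\in K\}.$$

This is the link of $\sigma$ in $K_{\sigma\cup\omega}$. We write $\Sigma$ for unreduced suspension. Thus $\Sigma|\{\varnothing\}|=S^0$, and $\widetilde H^{-1}(\{\varnothing\})$ is the coefficient ring.

Take coefficients in a field $k$. Let $B_i$, $C_i$ and $E_i$ be the image, kernel and cokernel of the restriction map $\widetilde H^*(X_i)\to\widetilde H^*(A_i)$. Put

$$T_{\sigma,\omega}=T_1\otimes\dots\otimes T_m,\qquad 
T_i=\begin{cases}C_i&i\in\sigma,\\ E_i&i\in\omega,\\ B_i&\text{otherwise.}\end{cases}$$

A CW pair is *wedge decomposable* if it has the form $(\mathcal B\vee\mathcal C,\mathcal B\vee\mathcal E)$, where the inclusion $\mathcal E\hookrightarrow\mathcal C$ is null-homotopic.

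The main theorem is Theorem 5.4 of [1], with both sides computed explicitly.

**Theorem 1.** *Suppose that all $H^*(X_i)$ and $H^*(A_i)$ are finite-dimensional in each degree. Then*

$$\widetilde H^*\big(\widehat Z(K;P)\big)\ \cong\ \bigoplus_{(\sigma,\omega)}\widetilde H^{*-1}(K_{\sigma,\omega})\otimes T_{\sigma,\omega}.\tag{1}$$

*In particular, let $Q_i=(\mathcal B_i\vee\mathcal C_i,\mathcal B_i\vee\mathcal E_i)$ be wedge decomposable pairs such that $\mathcal B_i,\mathcal C_i,\mathcal E_i$ have reduced cohomology $B_i,C_i,E_i$. Then*

$$\widetilde H^*\big(\widehat Z(K;Q)\big)\cong\widetilde H^*\big(\widehat Z(K;P)\big).$$

Its geometric counterpart is Theorem 2.2 and Corollary 2.5 of [1].

**Theorem 2.** *For any wedge decomposable pairs $Q_i=(\mathcal B_i\vee\mathcal C_i,\mathcal B_i\vee\mathcal E_i)$ there is a homeomorphism, natural for maps of decomposed pairs,*

$$\widehat Z(K;Q)\cong\bigvee_{I\subseteq[m]}\widehat Z\big(K_I;(\mathcal C_i,\mathcal E_i)_{i\in I}\big)\wedge\bigwedge_{i\notin I}\mathcal B_i.\tag{2}$$

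*There is also a homotopy equivalence*

$$\widehat Z(K;Q)\simeq\bigvee_{(\sigma,\omega)}\Sigma|K_{\sigma,\omega}|\wedge\bigwedge_{i\in\sigma}\mathcal C_i\wedge\bigwedge_{i\in\omega}\mathcal E_i\wedge\bigwedge_{i\notin\sigma\cup\omega}\mathcal B_i.\tag{3}$$

### Earlier proofs

I know of four approaches to Theorem 1.

- Zheng [7, Theorem 1.3] proved its unreduced form in 2012, and his is the shortest of the four. He builds a small chain complex from chosen cycles and bounding chains. He compares it with singular chains using the Eilenberg–Zilber theorem and a double induction on $K$, and then splits it into chain complexes of links. A cellular version, which also covers integer coefficients and products, is in [8].
- Bahri, Bendersky, Cohen and Gitler [3] use the spectral sequence of a lexicographic filtration.
- In [1, §§3–8] the same authors use two inductions along that filtration, the wedge lemma, and a separate analysis of the boundary of a simplex.
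- In [4] they use infinite symmetric products and the Dold–Thom theorem.

### What is new

The contribution is the proof in §2. Arguments that assemble $K$ face by face must keep their identifications compatible across faces. We leave $K$ alone and vary one pair. The other $m-1$ pairs then enter only through one fixed inclusion $L\subseteq D$, whose cohomology we never need to know, so there is no compatibility to check.

The proof uses only the Mayer–Vietoris sequence, the Künneth theorem and the normal form of a linear map. It needs no chain model, comparison map, filtration, induction on $K$, wedge lemma or stable splitting.

Section 3 proves Theorem 2. Section 4, which is not needed for either theorem, treats the application to cup products [1, Theorem 11.13] and more general coefficients.

## 2. Proof of Theorem 1

Let $S^0=\{0,\infty\}\subset[0,\infty]$, with base point $\infty$. Consider the three pairs

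$$\mathbf b=(S^0,S^0),\qquad \mathbf c=(S^0,\{\infty\}),\qquad \mathbf e=([0,\infty],S^0).$$

Their restriction maps in reduced cohomology are, respectively,

$$k\xrightarrow{\ 1\ }k,\qquad k\to0,\qquad 0\to k.$$

**Step 1: one variable.** Fix all the pairs except the $i$-th. Call that pair $(X,A)$, and let $B,C,E$ be the image, kernel and cokernel of its restriction map $\iota$. Write $F(X,A)=\widetilde H^*(\widehat Z)$. We claim that

$$F(X,A)\cong \big(B\otimes F(\mathbf b)\big)\oplus\big(C\otimes F(\mathbf c)\big)\oplus\big(E\otimes F(\mathbf e)\big).\tag{4}$$

For a non-base point $y\in\bigwedge_{j\ne i}X_j$, let $s(y)=\{j:y_j\notin A_j\}$. The subcomplexes

$$L=\{*\}\cup\{y:s(y)\cup\{i\}\in K\}\ \subseteq\ D=\{*\}\cup\{y:s(y)\in K\}$$

do not depend on $(X,A)$. The definition of $\widehat Z$ gives the familiar link–deletion decomposition (compare [5]):

$$\widehat Z=(X\wedge L)\cup(A\wedge D),\qquad (X\wedge L)\cap(A\wedge D)=A\wedge L.\tag{5}$$

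Let $r:\widetilde H^*D\to\widetilde H^*L$ be restriction. For any map $f:V\to W$ of graded vector spaces, consider

$$\phi_f=(f\otimes1,\,-1\otimes r):\ (V\otimes\widetilde H^*L)\oplus(W\otimes\widetilde H^*D)\longrightarrow W\otimes\widetilde H^*L,$$

and put $\Phi(f)^n=(\ker\phi_f)^n\oplus(\operatorname{coker}\phi_f)^{n-1}$. By the Künneth theorem [6, §3.2], $\phi_\iota$ is the difference of restrictions in the Mayer–Vietoris sequence of (5). Hence

$$F(X,A)\cong\Phi(\iota).$$

By its definition, $\Phi$ respects isomorphisms of maps, direct sums, and tensoring with a graded vector space. Choosing complements to the kernel and image of $\iota$ gives

$$\iota\ \cong\ B\otimes(k\xrightarrow{1}k)\ \oplus\ C\otimes(k\to0)\ \oplus\ E\otimes(0\to k).$$

The three maps in parentheses are the restriction maps of $\mathbf b,\mathbf c,\mathbf e$. Applying $\Phi$ proves (4).

**Step 2: all variables.** Apply (4) in positions $1,\dots,m$ in turn. This gives

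$$\widetilde H^*\big(\widehat Z(K;P)\big)\cong\bigoplus_{\substack{\sigma,\omega\subseteq[m]\\ \sigma\cap\omega=\varnothing}}T_{\sigma,\omega}\otimes\widetilde H^*(Y_{\sigma,\omega}),$$

where $Y_{\sigma,\omega}$ is the polyhedral smash product with $\mathbf c$ in the positions of $\sigma$, $\mathbf e$ in those of $\omega$, and $\mathbf b$ elsewhere.

A non-base point of the ambient smash product has coordinate $0$ outside $\omega$, so it is a vector $x\in[0,\infty)^\omega$. It lies in $Y_{\sigma,\omega}$ exactly when $\sigma\cup\operatorname{supp}x\in K$.

If $\sigma\notin K$, there are no such vectors. If $\sigma\in K$, they form the infinite cone on $|K_{\sigma,\omega}|$, and $Y_{\sigma,\omega}$ is its one-point compactification. Thus

$$Y_{\sigma,\omega}\cong\begin{cases}\Sigma|K_{\sigma,\omega}|&\sigma\in K,\\ *&\sigma\notin K.\end{cases}\tag{6}$$

This proves (1).

Finally, the restriction map of $Q_i$ is the map $B_i\oplus C_i\to B_i\oplus E_i$ that is the identity on $B_i$ and zero on $C_i$. So (1) gives the same answer for $Q$ as for $P$. ∎

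**Remarks.**

1. Adding disjoint base points gives $Z(K;P)_+=\widehat Z(K;P_+)$. So (1) also computes $H^*(Z(K;P))$, with $B_i$ taken to be the image in unreduced cohomology. Taking dimensions gives the Hilbert–Poincaré series of both spaces.
2. No connectivity is assumed. With arrows reversed, the proof works in homology, where the Künneth theorem needs no finiteness hypothesis.

## 3. Proof of Theorem 2

By (5), $\widehat Z$ distributes over wedges of pairs in each variable. Expand

$$Q_i=(\mathcal B_i,\mathcal B_i)\vee(\mathcal C_i,\mathcal E_i)$$

in all variables. Consider the summand with $(\mathcal C_i,\mathcal E_i)$ in exactly the positions of $I$. The coordinates outside $I$ always lie in their subspaces, so they are unconstrained. The coordinates in $I$ are constrained by $K_I$. This gives (2), and the identification is natural.

For (3), we attach a cone as in [1, Lemma 5.2]. A null-homotopy extends $\mathcal E_i\hookrightarrow\mathcal C_i$ over $\mathcal E_i\wedge[0,\infty]$. This defines a map of pairs

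$$(\mathcal B_i\wedge\mathbf b)\vee(\mathcal C_i\wedge\mathbf c)\vee(\mathcal E_i\wedge\mathbf e)\longrightarrow Q_i.\tag{7}$$

It is the identity on the subspace $\mathcal B_i\vee\mathcal E_i$. It is a homotopy equivalence of total spaces because the cone is contractible. A map of CW pairs with these two properties is a homotopy equivalence relative to the subspace [6, Proposition 0.19].

Pointed homotopies of pairs act coordinatewise on $\widehat Z$, so we may replace each $Q_i$ by the left side of (7). Expand the wedges, pull out the smash factors $\mathcal B_i,\mathcal C_i,\mathcal E_i$ using (5), and apply (6). This gives (3). ∎

Taking all $\mathcal B_i=*$ recovers the wedge lemma for polyhedral products from [2].

## 4. The cup product

We now multiply the classes labelled by (1). The complex used here is the dual of Zheng's character complex, and the idea of giving it a coordinatewise product is his [8, §2]. We write that product directly in terms of ordinary cup products and verify it with one homotopy.

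The result contains a term that is missing from the recipe in [1, §11.4]. The example at the end shows that the term is necessary.

In this section $k$ is any commutative ring and cohomology is unreduced. Each pair has finitely many cells in each dimension and is *strongly free* [1, Definition 5.1]. This means that there are free graded modules $B=k1\oplus\widetilde B$, $C$ and $E$ with

$$H^*(X)=B\oplus C,\qquad H^*(A)=B\oplus E,\qquad H^*(X,A)=C\oplus\delta E.$$

Here $\widetilde B$, $C$ and $E$ consist of reduced classes. The maps of the long exact sequence identify the two copies of $B$, identify the two copies of $C$, carry $E$ isomorphically to $\delta E$, and vanish on the other summands. Over a field such splittings always exist.

### The model

Put

$$M=B\oplus E\oplus C\oplus\delta E,\qquad N=C\oplus\delta E.$$

Give $M$ the differential $d$ that is $\delta$ on $E$ and zero on the other summands. Define a product $\mu:M\otimes M\to M$, not required to be associative, by these rules.

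1. On $B\otimes B$, use the cup product in $H^*(X)=B\oplus C$.
2. On $B\otimes C$, $C\otimes B$ and $C\otimes C$, use the relative cup product, with values in $H^*(X,A)=C\oplus\delta E$.
3. On $B\otimes E$, $E\otimes B$ and $E\otimes E$, use the cup product in $H^*(A)=B\oplus E$.
4. On $C\otimes E$, $E\otimes C$ and $E\otimes\delta E$, use zero.
5. Put $\delta e\cdot y=d(e\cdot y)$ for $y\in M$, and $x\cdot\delta e=(-1)^{|x|}d(x\cdot e)$ for $x\in B\oplus C$.

For $1\le t\le4$, let $G_t\subseteq M\otimes M$ be the domain of rule $t$. Put

$$G=G_3\oplus G_4=(E\otimes M)\oplus\big((B\oplus C)\otimes E\big).$$

We have $d(e\otimes y)=\delta e\otimes y\pm e\otimes dy$, and $d(x\otimes e)=(-1)^{|x|}x\otimes\delta e$ for $x\in B\oplus C$. Hence $d$ is injective on $G$, and

$$M\otimes M=G_1\oplus G_2\oplus G\oplus dG,\qquad N\otimes M+M\otimes N=G_2\oplus G_4\oplus dG.\tag{8}$$

Rule 5 says that $\mu d=d\mu$ on $G$. Both sides vanish on the other summands, so $\mu$ is a chain map. By (8), $N$ is an ideal.

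Let $N^\sigma\subseteq M_1\otimes\dots\otimes M_m$ be the tensor product with $N_i$ in the positions of $\sigma$ and $M_i$ elsewhere. Define

$$M^K=(M_1\otimes\dots\otimes M_m)\Big/\sum_{\sigma\notin K}N^\sigma,$$

with the coordinatewise product and the usual Koszul signs.

**Theorem 3.** *There is a ring isomorphism $H^*(M^K)\cong H^*(Z(K;P))$.*

**Proof.** *Cellular cochains.* For each pair, let $R=C^*(X)$ and $J=C^*(X,A)$ be the cellular cochain complexes. Deform the diagonal to a cellular map through maps $(X,A)\to(X\times X,A\times A)$. This gives a product on $R$, with ideal $J$, inducing the cup products in rules 1–3.

Define $R^K$ from the $(R_i,J_i)$ as above. Listing the cells of $Z$ shows that $R^K=C^*(Z)$. The product of the deformations keeps $Z$ inside $Z\times Z$, so the coordinatewise product on $R^K$ induces the cup product.

*An additive isomorphism.* Define a chain map $f:M\to R$ on homogeneous bases. Send $b\in B$ to a representing cocycle, and $c\in C$ to a representing relative cocycle. Send $e\in E$ to a cochain extending a representing cocycle on $A$, and put $f(\delta e)=df(e)$. Then $N\to J$ and $M/N\to R/J$ are quasi-isomorphisms.

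Filter $M^K$ by the images of $\sum_{|\sigma|\ge n}N^\sigma$, and filter $R^K$ likewise. The successive quotients for $M^K$ are direct sums of the complexes

$$\bigotimes_{i\in\sigma}N_i\otimes\bigotimes_{i\notin\sigma}M_i/N_i\qquad(\sigma\in K),$$

and similarly for $R^K$. Each factor is obtained from a complex of free abelian groups by tensoring with $k$, so tensoring with it preserves quasi-isomorphisms. By the five lemma, $f^K:M^K\to R^K$ is a quasi-isomorphism.

*Multiplicativity.* Put $p(x\otimes y)=f(x)f(y)$ and $q(x\otimes y)=f(x\cdot y)$. For each $z$ in a homogeneous basis of $G_t$, we can write

$$(p-q)(z)=du+v,\qquad u\in R,\quad v\in J,$$

as follows.

- For $t=1$, the left side is a coboundary. Take $v=0$.
- For $t=2$, it is a relative coboundary. Take $v=0$ and $u\in J$.
- For $t=3$, it restricts to a coboundary on $A$. Let $u$ extend a primitive of that restriction.
- For $t=4$, it lies in $J$. Take $u=0$.

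Set $h(z)=u$, and for $t=3,4$ set $h(dz)=v$. By (8), this defines $h:M\otimes M\to R$. The identity $dh+hd=p-q$ holds on each $z$, hence also on each $dz$.

By (8) again, $h$ sends $N\otimes M+M\otimes N$ into $J$, as do $p$ and $q$. Therefore the homotopy

$$\sum_i q_1\otimes\dots\otimes q_{i-1}\otimes h_i\otimes p_{i+1}\otimes\dots\otimes p_m$$

between $\bigotimes p_i$ and $\bigotimes q_i$ descends to a map $M^K\otimes M^K\to R^K$. So $f^K$ is multiplicative in cohomology. ∎

### Products of the labelled generators

Let $d_i$ be the differential in the $i$-th tensor factor, with its Koszul sign. The $d_i$ anticommute. For $\tau=\{i_1<\dots<i_n\}$, put $d_\tau=d_{i_1}\cdots d_{i_n}$. For $x\in T_{\sigma,\omega}$ and an augmented simplicial cochain $\alpha$ on $K_{\sigma,\omega}$, define

$$\langle\alpha,x\rangle=\sum_{\tau\in K_{\sigma,\omega}}\alpha(\tau)\,d_\tau x\ \in M^K.$$

As $x$ runs through bases of the $T_{\sigma,\omega}$ and $\tau$ through $K_{\sigma,\omega}$, the elements $d_\tau x$ form a basis of $M^K$. Moreover $d\langle\alpha,x\rangle=\langle\delta\alpha,x\rangle$, where $\delta\alpha$ is the simplicial coboundary.

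This gives the unreduced form of (1) over $k$, with explicit cocycles. By Theorem 3, their products are

$$\langle\alpha,x\rangle\,\langle\beta,y\rangle=\sum_{\tau,\rho}\alpha(\tau)\beta(\rho)\,(d_\tau x)(d_\rho y),\tag{9}$$

evaluated coordinatewise by rules 1–5. Expand the right side in the basis $d_\lambda z$. The coefficient of $d_\lambda z$, as a function of $\lambda$, is the link cocycle attached to $z$ in the product.

Formula (9) also computes the partial diagonal maps of [1, Theorem 11.13]. Indeed, $f$ respects the splittings

$$M=k1\oplus(\widetilde B\oplus E\oplus N),\qquad R=k1\oplus C^*(X,*).$$

So $f^K$ splits according to the set $I$ of positions not occupied by $1$. The $I$-summand of $R^K$ is $\widetilde C^*(\widehat Z(K_I))$, embedded by the projection $Z\to\widehat Z(K_I)$. These projections intertwine the diagonal of $Z$ with the partial diagonals

$$\widehat Z(K_{I\cup I'})\to\widehat Z(K_I)\wedge\widehat Z(K_{I'}).$$

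The induced maps in cohomology are therefore the restrictions of (9) to these summands.

### The relative product is needed

The recipe in [1, §11.4] uses only products in $H^*(X_i)$ and $H^*(A_i)$, so it omits the $\delta E$-component in rule 2. Zheng showed that the restriction homomorphisms alone do not determine the ring [8, Examples 2.9 and 7.13]. Here is a small variant of his example.

Let $X_1$ be the mapping cylinder of a map $g:S^3\to S^2$, and let $A_1=S^3$. Then $C_1=kc$ and $E_1=ke$, and $c\cdot c=H(g)\,\delta e$, where $H(g)$ is the Hopf invariant. Let $(X_2,A_2)=(D^2,S^1)$, with $E_2=ke'$, and let $K$ be two points.

The reduced cohomology of $Z$ has basis $c\otimes1$, $c\otimes e'$, $\delta e\otimes e'$, in degrees $2,3,5$. By (9),

$$(c\otimes1)(c\otimes e')=H(g)\,\delta e\otimes e'.$$

This product is nonzero for the Hopf map and zero for a constant map, although the ring homomorphisms $H^*(X_i)\to H^*(A_i)$ are the same in both cases. The product theorem of [1] therefore requires the relative products as part of its input, as in Theorem 3. Theorems 1 and 2 are unaffected.
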